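\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title[Rigidity for a fully nonlinear free boundary problem]{An elementary
proof of rigidity for a fully nonlinear free boundary problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva and Valdinoci that a fully
nonlinear jet between two graphs in the plane is flat. The argument consists
of one comparison with an explicit barrier and one integration by parts.
\end{abstract}
\maketitle

\section{Introduction}

Given two functions $\phi_0<\phi_1$ in $C^2(\R)$, set
$$\Omega:=\big\{x\in\R^2:\ \phi_0(x_1)<x_2<\phi_1(x_1)\big\},\qquad
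\J_i:=\big\{x\in\R^2:\ x_2=\phi_i(x_1)\big\}.$$
Let $F$ be a function on the symmetric $2\times2$ matrices, with $F(0)=0$,
which is uniformly elliptic in the sense of \cite{CC}. That is, for some
$0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
\lambda\|N\|\le F(M+N)-F(M)\le\Lambda\|N\|
\quad\text{for all $M$ and all $N\ge0$,}
\end{equation}
where $\|\cdot\|$ is the operator norm. This note concerns the overdetermined
problem
\begin{equation}\label{pb}
\begin{cases}
F(D^2u)=0 & \text{in $\Omega$,}\\
u=0,\quad |\nabla u|=c_0 & \text{on $\J_0$,}\\
u=1,\quad |\nabla u|=c_1 & \text{on $\J_1$,}
\end{cases}
\end{equation}
in which $c_0$ and $c_1$ are constants. We give a new proof of the following
result of De Silva and Valdinoci \cite[Theorem 1.1]{DV}.

\begin{thm}\label{main}
If $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ solves \eqref{pb} and $0<u<1$
in $\Omega$, then $u$ is affine, $c_0=c_1$, and the graphs $\J_0$, $\J_1$ are
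parallel lines.
\end{thm}

For the Laplacian, \eqref{pb} describes the stream function of an ideal jet
with constant pressure on each side, see \cite{AC}. Related flatness results
for Laplace and semilinear equations in domains bounded by a graph are proved
in \cite{FV,WW,EFY}. For fully nonlinear overdetermined problems in bounded
domains see \cite{SS,Si}.

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite{DV}. It first obtains $c_0=c_1$ by sliding radial barriers. It then
proves a Lipschitz bound, a Harnack inequality for level sets and two
convexity properties, traps $\Omega$ in a strip, deduces that $u$ is monotone,
and ends with an improvement of flatness.

The proof below has two steps. First, $\p_2u\ge0$ follows directly from the
Dirichlet conditions, because $\overline\Omega$ misses a half-line
(Proposition~\ref{mono}). Hence $\nabla u=\rho(\cos\theta,\sin\theta)$ with a
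bounded angle $\theta$. Second, ellipticity bounds $|\nabla\rho|^2$ in terms
of the Jacobian of $(\theta,\rho)$, and a Jacobian can be integrated by parts
although the equation has no divergence structure. We do this with a cutoff
in the \emph{values} of $\rho$ which vanishes near $0$, $c_0$, $c_1$ and
$\infty$ (Proposition~\ref{modulus}). This one cutoff removes the critical
points, both free boundaries, and the need for a gradient bound. No Harnack
inequality, Hopf lemma or regularity theory is used.

The ingredients are classical. Comparing a solution with its translates by
means of a barrier that grows at infinity is in the spirit of Berestycki,
Caffarelli and Nirenberg \cite{BCN}. Lemma~\ref{det} is the quasiregularity
of the gradient in the plane, which goes back to Morrey and Nirenberg (see
\cite[Chapter 12]{GT}), and our integral estimate is a localized form of the
Caccioppoli inequality for quasiregular maps (see \cite{AIM}). The bounded
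angle of the gradient was used to prove one-dimensional symmetry by Farina
\cite{F}. Gui, Xie and Xu \cite{GXX} use the angle, multiplied by the square
of a logarithmic cutoff, as a test function for steady Euler flows. Both works
rely on a divergence form equation for $\theta$, whose role is played here by
the Jacobian identity.

Section~2 contains the barrier and two facts on determinants, with their
proofs. Monotonicity is shown in Section~3, and Theorem \ref{main} in
Section~4.

We remark that the proof needs less smoothness than is stated. It applies as
written if the $\phi_i$ are only continuous,
$u\in C^2(\Omega)\cap C(\overline\Omega)$, and $|\nabla u|$ extends
continuously to $\overline\Omega$ with the value $c_i$ on $\J_i$. We do not
treat the viscosity form of the free boundary conditions, which is mentioned
in a remark in \cite{DV}.

\section{Main tools}

Throughout, $\kappa:=\Lambda/\lambda\ge1$.

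\subsection{A barrier in the slit plane.}
Let $\Sigma:=\{x_1=0,\ x_2\le0\}$. In $\R^2\setminus\Sigma$ we use polar
coordinates $(r,\omega)$, with the angle $\omega\in(0,2\pi)$ measured from
$\Sigma$.

\begin{lem}\label{bar}
Let $k:=3\kappa$ and $V:=\log r-e^{k\omega}$. Then, for every symmetric matrix
$M$ and every $\eps>0$,
$$F(M+\eps D^2V)<F(M)\quad\text{in $\R^2\setminus\Sigma$.}$$
\end{lem}

\begin{proof}
Put $E:=ke^{k\omega}\ge1$. In the orthonormal polar frame,
$$r^2D^2V=\begin{pmatrix}-1&E\\ E&1-kE\end{pmatrix}
\le 2E\begin{pmatrix}1&0\\0&1\end{pmatrix}
-kE\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
So \eqref{ell} gives
$F(M+\eps D^2V)-F(M)\le\eps r^{-2}E\,(2\Lambda-k\lambda)<0$.
\end{proof}

\subsection{Determinants.}
The next lemma is the only information on $F$ needed once monotonicity is
known.

\begin{lem}\label{det}
If $F(M)=0$, then $\|M\|^2\le-\kappa\det M$.
\end{lem}

\begin{proof}
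Split $M=M^+-M^-$ into its positive and negative parts. Since
$$F(M+M^-)-F(M)=F(M^+)-F(0),$$
\eqref{ell} gives $\|M^-\|\le\kappa\|M^+\|$ and $\|M^+\|\le\kappa\|M^-\|$.
Thus, unless $M=0$, the two eigenvalues of $M$ have opposite signs. One has
modulus $\|M\|$ and the other has modulus at least $\|M\|/\kappa$.
\end{proof}

We denote the Jacobian of two functions by
$$[f,g]:=\p_1f\,\p_2g-\p_2f\,\p_1g,\qquad\text{so that}\quad
\big|[f,g]\big|\le|\nabla f|\,|\nabla g|.$$

\begin{lem}\label{jac}
Let $U\subset\R^2$ be open, let $g\in C^1(U)$, and let $\zeta$ be Lipschitz
with compact support in $U$. Then $\int_U[\zeta,g]=0$.
\end{lem}

\begin{proof}
For smooth $g$, integration by parts turns the integral into
$\int_U\zeta\,(\p_2\p_1g-\p_1\p_2g)=0$. For $g\in C^1(U)$, apply this to
mollifications of $g$, whose gradients converge to $\nabla g$ uniformly on the
support of $\zeta$.
\end{proof}

\section{Monotonicity}

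In this section and the next, $u$ is as in Theorem \ref{main}.

\begin{prop}\label{mono}
We have $\p_2u\ge0$ in $\Omega$.
\end{prop}

\begin{proof}
After a vertical translation we have $\phi_0(0)>0$, so the closed set
$\overline\Omega$ does not meet $\Sigma$. On $\overline\Omega$, the function
$V$ of Lemma~\ref{bar} is then smooth and bounded below, and it tends to
$+\infty$ as $|x|\to\infty$. Add a constant to $V$ so that $V\ge0$ on
$\overline\Omega$.

Extend $u$ by $1$ above $\J_1$, fix $t,\eps>0$, and consider the continuous
function
$$w(x):=u(x)-u(x+te_2)-\eps V(x),\qquad x\in\overline\Omega.$$
Suppose that $w$ is positive somewhere. Since $u$ is bounded, $w\to-\infty$ at
infinity, so $w$ attains a positive maximum at some
$\bar x\in\overline\Omega$. With $\bar y:=\bar x+te_2$ we have
$$0\le u(\bar y)<u(\bar x)\le1.$$
Thus $u(\bar x)>0$ and $u(\bar y)<1$, which forces
$$\phi_0(\bar x_1)<\bar x_2<\bar x_2+t<\phi_1(\bar x_1).$$
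So both $\bar x$ and $\bar y$ lie in $\Omega$. Hence $w$ is $C^2$ near
$\bar x$, and $D^2w(\bar x)\le0$. By \eqref{ell} and Lemma~\ref{bar},
$$0=F\big(D^2u(\bar x)\big)\le F\big(D^2u(\bar y)+\eps D^2V(\bar x)\big)
<F\big(D^2u(\bar y)\big)=0,$$
a contradiction. Therefore $w\le0$. Letting $\eps\to0$, we get
$u(x)\le u(x+te_2)$ for all $x\in\Omega$ and $t>0$.
\end{proof}

\section{An integral estimate and proof of Theorem \ref{main}}

Let $\rho:=|\nabla u|\in C(\overline\Omega)$ and
$U:=\{x\in\Omega:\ \rho(x)>0\}$. By Proposition~\ref{mono}, in the open set
$U$ we can write
$$\nabla u=\rho\,(\cos\theta,\sin\theta),\qquad 0\le\theta\le\pi.$$
Here $\rho,\theta\in C^1(U)$, since $\theta$ is the composition of $\nabla u$
with the smooth branch of the argument that takes values in
$(-\pi/2,3\pi/2)$. The chain rule gives
\begin{equation}\label{chain}
\nabla\rho=D^2u\,\frac{\nabla u}{|\nabla u|},\qquad
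\det D^2u=-\rho\,[\theta,\rho].
\end{equation}
Consequently, by Lemma~\ref{det},
\begin{equation}\label{key}
|\nabla\rho|^2\le\|D^2u\|^2\le\kappa\rho\,[\theta,\rho]\quad\text{in $U$.}
\end{equation}

\begin{prop}\label{modulus}
If $x_0\in\Omega$ and $\rho(x_0)\notin\{0,c_0,c_1\}$, then
$\nabla\rho(x_0)=0$.
\end{prop}

\begin{proof}
Choose $0<a<\rho(x_0)<b$ with $c_0,c_1\notin[a,b]$, and a smooth function
$h:\R\to[0,1]$ supported in $[a,b]$ with $h(\rho(x_0))=1$. For $R>1$ let
$\eta$ be the logarithmic cutoff, equal to $1$ in $B_R$, to
$2-\log|x|/\log R$ in $B_{R^2}\setminus B_R$, and to $0$ elsewhere. It
satisfies $\int_{\R^2}|\nabla\eta|^2=2\pi/\log R$.

The set
$$K:=\big\{x\in\overline\Omega:\ |x|\le R^2,\ a\le\rho(x)\le b\big\}$$
is compact. It is contained in $U$, because $a>0$ and $\rho=c_i\notin[a,b]$ on
$\J_i$. Therefore $\zeta:=\eta^2h(\rho)\,\theta$, which vanishes outside $K$,
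is Lipschitz with compact support in $U$. Since $[h(\rho),\rho]=0$,
Lemma~\ref{jac} with $g=\rho$ reads
\begin{equation}\label{parts}
\int_U\eta^2h(\rho)\,[\theta,\rho]=-2\int_U\eta\,h(\rho)\,\theta\,[\eta,\rho].
\end{equation}

Set $I_R:=\int_U\eta^2h(\rho)|\nabla\rho|^2$. This is finite, as the integrand
is continuous and vanishes outside $K$. We use \eqref{key}, then \eqref{parts}
with $|\theta|\le\pi$, and then the Cauchy--Schwarz inequality with
$h^2\le h$:
\begin{align*}
I_R&\le\kappa b\int_U\eta^2h(\rho)\,[\theta,\rho]
\le2\pi\kappa b\int_U\eta\,h(\rho)\,|\nabla\rho|\,|\nabla\eta|\\
&\le2\pi\kappa b\,I_R^{1/2}\Big(\frac{2\pi}{\log R}\Big)^{1/2}.
\end{align*}
Thus $I_R\le8\pi^3\kappa^2b^2/\log R$. Letting $R\to\infty$ gives
$\int_Uh(\rho)|\nabla\rho|^2=0$. The integrand is continuous and nonnegative,
so it vanishes at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the open set $W:=\{x\in\Omega:\ D^2u(x)\ne0\}$ is not empty. By
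Lemma~\ref{det}, $D^2u$ is invertible in $W$, so $\nabla u(W)$ is open in
$\R^2$ by the inverse function theorem. Hence there is $x_0\in W$ with
$|\nabla u(x_0)|\notin\{0,c_0,c_1\}$. Since $D^2u(x_0)$ is invertible,
\eqref{chain} gives $\nabla\rho(x_0)\ne0$, contrary to
Proposition~\ref{modulus}.

So $D^2u=0$ in the connected set $\Omega$, and $u(x)=p\cdot x+q$ on
$\overline\Omega$ for some $p\in\R^2$ and $q\in\R$. The boundary conditions
show that $p\ne0$ and $c_0=c_1=|p|$. Finally, $\J_i$ is a graph over all of
$\R$ contained in the line $\{p\cdot x+q=i\}$, so it is that line.
\end{proof}

\end{document}
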